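\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}

\title{Metric spaces of weight $\lambda=\lambda^{\aleph_0}$ condense onto
Banach spaces of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osipov and Pytkeev proved that a metrizable topology of weight
$\lambda=\lambda^{\aleph_0}$ is the supremum of two topologies, each
homeomorphic to that of a Banach space of weight $\lambda$. We give a short
elementary proof. The Banach space is a space of continuous paths, and each
point outside a discrete set is sent to a path having that point as its
initial velocity. The proof needs no extension theorem and no
infinite-dimensional topology.
\end{abstract}

\section{Introduction}

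A \emph{condensation} is a continuous bijection. The first problem of the
Scottish Book, entered by Banach in 1935, asks which metric spaces, and in
particular which Banach spaces, condense onto compact metric spaces.
Alexandroff asked the corresponding question for Hausdorff spaces.

Pytkeev \cite{pytk} showed that a separable absolute Borel space which is not
$\sigma$-compact condenses onto the Hilbert cube. For nonseparable Banach
spaces see \cite{bp,os}, and for recent work on condensations see
\cite{ks,sl}.

\medskip

Osipov and Pytkeev settled Banach's question for metric spaces of weight
$\mathfrak c$, and Alexandroff's for metric spaces of weight
$\lambda=\lambda^{\aleph_0}$, by means of the following theorem. Our purpose
is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem 1.1]{op}}]\label{main}
Suppose that $(X,\tau)$ is a metrizable space of infinite weight
$\lambda=\lambda^{\aleph_0}$. Then there are topologies $\tau_1,\tau_2$ on
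$X$ such that $\tau=\sup\{\tau_1,\tau_2\}$ and both $(X,\tau_1)$ and
$(X,\tau_2)$ are homeomorphic to a Banach space of weight $\lambda$.
\end{theorem}

The proof in \cite{op}, which develops the method of \cite{pytk}, is the only
earlier one known to us. It works in a countable power of a hedgehog. It
starts from Kowalsky's embedding theorem, extends infinitely many coordinate
maps at each step of an induction, and relies on Toru\'nczyk's theorem
\cite{tor} to identify the target with a Banach space.

We keep two ideas from that proof. A large discrete set is cut into countably
many pieces, each of which covers the values missed at the preceding step.
This is done twice, with disjoint discrete sets, to obtain two topologies.
The new ingredient is the use of a space of paths as the target. It is a
Banach space from the outset, and a single formula replaces all the
extensions. The initial velocity of a path plays the part of the classes of
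eventually equal sequences in \cite{op}, and it also gives injectivity off
the discrete set.

\section{Main definitions and notation}

A subset of a metric space is \emph{$\varepsilon$-separated}, where
$\varepsilon>0$, if its distinct points are at distance at least
$\varepsilon$. Such a set is closed. We use the standard facts that a metric
space of infinite weight $\lambda$ has density $\lambda$ and cardinality at
most $\lambda^{\aleph_0}$ (see \cite{eng}), and that an infinite cardinal
$\lambda=\lambda^{\aleph_0}$ has uncountable cofinality (K\"onig's theorem).

For a real Banach space $B$, let $P(B)$ be the Banach space of continuous
paths $\gamma\colon[0,1]\to B$ with $\gamma(0)=0$, under the supremum norm.
The \emph{initial velocity} of $\gamma$ is
$\gamma'(0)=\lim_{t\to0^+}\gamma(t)/t$, when this limit exists. Assigning to
$b\in B$ the path $t\mapsto tb$ embeds $B$ isometrically in $P(B)$.

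\section{Proof of Theorem \ref{main}}

\begin{proof}
Note that $|X|=\lambda$. Fix a metric $\rho$ inducing $\tau$, and for each
$n\ge1$ take a maximal $\frac1n$-separated subset of $X$. The union of these
sets is dense and $\lambda$ has uncountable cofinality, so one of them has
cardinality $\lambda$. After multiplying $\rho$ by a constant, this set is
$4$-separated. Split it into two disjoint sets $D$ and $D'$ of cardinality
$\lambda$.

Fix $x_0\in X$ and regard $X$ as a subset of $\ell_\infty(X)$ by means of
Kuratowski's isometry $x\mapsto\rho(x,\cdot)-\rho(x_0,\cdot)$ \cite{kur}.
Let $B$ be the closed linear span of $X$, and let $E=P(B)$. Each point of $B$
is the limit of a sequence of rational linear combinations of points of $X$,
and each path is determined by its values at the rationals. Since
$\lambda^{\aleph_0}=\lambda$, it follows that $|B|=|E|=\lambda$. As $E$
contains a copy of $X$, its weight is exactly $\lambda$.

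We shall find continuous maps $f,g\colon B\to E$ with two properties:
\begin{enumerate}
\item[(I)] each of $f$ and $g$ maps $X$ bijectively onto $E$;
\item[(II)] for all $x\in B$ and $t\in[0,1]$,
\[
f(x)(t)=tx\ \text{ if }t\le\dist(x,D),\qquad
g(x)(t)=tx\ \text{ if }t\le\dist(x,D').
\]
\end{enumerate}
Since $D$ and $D'$ are closed in $B$, property (II) implies
\begin{equation}\label{vel}
f(x)'(0)=x\ \text{ for }x\in B\setminus D,\qquad
g(x)'(0)=x\ \text{ for }x\in B\setminus D'.
\end{equation}
It suffices to construct $f$; the same construction with $D'$ gives $g$.

\medskip
\emph{Construction of $f$.}
The open balls of radius $2$ in $B$ centred at the points of $D$ are pairwise
disjoint. Let $p\colon B\to D$ be any function that sends each of these balls
to its centre, and put $s(x)=\dist(x,D)$. Given paths $\gamma_d\in E$
$(d\in D)$, to be chosen below, define
\begin{equation}\label{def}
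f(x)(t)=\min\{t,s(x)\}\,x+\gamma_{p(x)}\bigl(\max\{t-s(x),0\}\bigr).
\end{equation}
Thus $f(x)$ moves with velocity $x$ until time $s(x)$ and then follows a
translate of $\gamma_{p(x)}$. Whatever the paths $\gamma_d$ are, $f$
satisfies (II), and $f(d)=\gamma_d$ for $d\in D$.

The right side of \eqref{def} is jointly continuous in $(x,t)$ when $x$
ranges over one of the balls, since $p$ is constant there. The same holds
when $x$ ranges over $\{s>1\}$, where it equals $tx$. These open sets cover
$B$ and $[0,1]$ is compact, so $f\colon B\to E$ is continuous.

\medskip
\emph{Choice of the paths $\gamma_d$.}
Partition $D$ into sets $D_0,D_1,\dots$ of cardinality $\lambda$. The sets
$X_n=X\cap p^{-1}(D_n)$ partition $X$, and $D_n\subseteq X_n$. Partition $E$
according to initial velocity:
\[
E_{n+1}=\{\gamma\in E:\gamma'(0)\text{ exists and lies in }X_n\},\qquad
E_0=E\setminus\bigcup_{n\ge0}E_{n+1}.
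\]

The set $E_0$ has cardinality $\lambda$, since it contains the paths
$t\mapsto\sqrt t\,b$ with $b\in B\setminus\{0\}$. Choose the paths
$\gamma_d$, $d\in D_0$, so that $d\mapsto\gamma_d$ is a bijection of $D_0$
onto $E_0$.

Suppose that the paths $\gamma_d$, $d\in D_n$, have been chosen. Then
\eqref{def} defines $f$ on $X_n$. By \eqref{vel}, $f$ maps $X_n\setminus D$
injectively into $E_{n+1}$, and the image omits the $\lambda$ paths
$t\mapsto td$, $d\in D_n$, all of which lie in $E_{n+1}$. So we can choose
$d\mapsto\gamma_d$ to be a bijection of $D_{n+1}$ onto
$E_{n+1}\setminus f(X_n\setminus D)$.

Now $f$ maps $D_0$ bijectively onto $E_0$, and it maps
$(X_n\setminus D)\cup D_{n+1}$ bijectively onto $E_{n+1}$ for every $n\ge0$.
These domains partition $X$, which proves (I).

\medskip
\emph{The two topologies.}
Let $\tau_1$ and $\tau_2$ be the topologies on $X$ that make the bijections
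$f|_X$ and $g|_X$, respectively, homeomorphisms onto $E$. Both are contained
in $\tau$, and their supremum is induced by the metric
$\|f(x)-f(y)\|+\|g(x)-g(y)\|$. It remains to show that, for $x_k,x\in X$,
\[
f(x_k)\to f(x)\ \text{ and }\ g(x_k)\to g(x)
\quad\text{imply}\quad \|x_k-x\|\to0 .
\]
The hypothesis passes to subsequences, so it is enough to find a subsequence
of $(x_k)$ converging to $x$.

Each $x_k$ is at distance at least $1$ from one of the sets $D$, $D'$. By
symmetry, after passing to a subsequence, we may assume that
$\dist(x_k,D)\ge1$ for all $k$. Then (II) gives
\[
x_k=f(x_k)(1)\longrightarrow z:=f(x)(1)\in B .
\]
Since $f$ and $g$ are continuous on $B$, we have $f(z)=f(x)$ and
$g(z)=g(x)$. If $z\in D\cup D'$, then $z\in X$, and $z=x$ by (I). Otherwise
one of the disjoint sets $D$, $D'$ contains neither $z$ nor $x$, and $z=x$ by
\eqref{vel}. Hence $\tau=\sup\{\tau_1,\tau_2\}$.
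\end{proof}

We close by recalling how the main consequences drawn in \cite{op} follow.
The first is immediate.

\begin{corollary}\label{ban}
A metric space of infinite weight $\lambda=\lambda^{\aleph_0}$ condenses onto
a Banach space of the same weight.
\end{corollary}

The other two use known results that were not needed above. Let $J(\lambda)$
be the hedgehog, that is, the set of points of $[0,1]^\lambda$ with at most
one nonzero coordinate, with the $\ell_1$-metric. This set is closed in the
Tychonoff cube, so $J(\lambda)$, and hence $J(\lambda)^{\aleph_0}$, has a
coarser compact Hausdorff topology. By Toru\'nczyk \cite{tor}, every
infinite-dimensional Banach space of weight $\lambda$ is homeomorphic to
$J(\lambda)^{\aleph_0}$. Corollary \ref{ban} therefore gives the following.

\begin{corollary}
A metric space of infinite weight $\lambda=\lambda^{\aleph_0}$ condenses onto
a compact Hausdorff space.
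\end{corollary}

Banakh and Plichko \cite{bp} showed that Banach spaces of weight
$\mathfrak c$ condense onto the Hilbert cube. Combining this with Corollary
\ref{ban} for $\lambda=\mathfrak c$ gives the last statement.

\begin{corollary}
A metric space of weight $\mathfrak c$ condenses onto the Hilbert cube.
\end{corollary}

\end{document}
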